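\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}

\newcommand{\FO}{\ensuremath{\mathsf{FO}}}
\newcommand{\MSO}{\ensuremath{\mathsf{MSO}_1}}
\newcommand{\MSOT}{\ensuremath{\mathsf{MSO}_2}}
\newcommand{\Disc}{\textnormal{-\textsc{Discovery}}}
\newcommand{\XP}{\ensuremath{\mathsf{XP}}}
\newcommand{\FPT}{\ensuremath{\mathsf{FPT}}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\Wone}{\ensuremath{\mathsf{W}[1]}}
\newcommand{\Oof}{\mathcal{O}}
\newcommand{\cw}{\mathit{cw}}
\newcommand{\rcw}{\mathit{rcw}}
\newcommand{\tw}{\mathit{tw}}
\newcommand{\bw}{\mathit{bw}}
\newcommand{\ml}{\mathit{ml}}
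\newcommand{\lab}{\operatorname{lab}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Sol}{\mathtt{Sol}}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}

\title{An Optimal Meta-Theorem for Solution Discovery\\ on Graphs of Bounded Cliquewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In solution discovery, $k$ tokens lie on an $n$-vertex graph, and we must bring them into a feasible position with at most $b$ slides along edges. Bousquet, Mouawad, Maaz, Nishimura, and Siebertz proved that the problem is in \XP\ parameterized by treewidth when feasibility is definable in monadic second-order logic, and asked whether the same holds for \MSO\ and cliquewidth.

We answer this question and determine the optimal exponent. \MSO\Disc\ can be solved in time $f(|\phi|,\cw)\cdot k^{2\cw}\cdot n^{\Oof(1)}$, and under the Strong Exponential Time Hypothesis the constant $2$ cannot be lowered, even for a fixed first-order formula. The algorithm needs no decomposition as input, although computing cliquewidth is para-\NP-hard. It uses a relaxation of cliquewidth that we show to be computable exactly in \FPT\ time.

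We also prove that \FO\Disc\ is \Wone-hard parameterized by maximum leaf number, even for a fixed formula on uncolored planar graphs. Unless $\FPT=\Wone$, this refutes the conjecture of Bousquet et al.\ on maximum leaf number and confirms their conjecture on bandwidth.
\end{abstract}

\section{Introduction}

Resources that have to be placed well are often already placed somewhere. After a road closes, a fleet of ambulances may no longer cover a city. The dispatcher then needs a covering placement that is close to the present one, and has little use for a placement computed from scratch.

Fellows et al.~\cite{FGM} formalized such tasks as \emph{solution discovery}, in a framework related to the movement problems of Demaine et al.~\cite{DHM}. We study its token sliding version. The input is a graph $G$, a set $S$ of $k$ vertices holding one token each, and a budget $b$. A step moves one token along an edge. The question is whether at most $b$ steps suffice to put the tokens on a $k$-element set with a prescribed property. No property is required of the intermediate positions.

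\subsection{Meta-theorems for solution discovery}

An algorithmic meta-theorem treats at once all properties that can be written in some logic. Bousquet, Mouawad, Maaz, Nishimura, and Siebertz~\cite{BMMNS} looked for such theorems for solution discovery, with parameters that bound neither $k$ nor $b$. They showed that \MSOT\Disc\ can be solved in time $f(|\phi|,\tw)\cdot n^{\Oof(\tw)}$, where $\tw$ is the treewidth, and that \MSO\Disc\ is in \FPT\ parameterized by neighborhood diversity. They also proved several hardness results, among them that \MSO\Disc\ is \Wone-hard parameterized by bandwidth. Their paper leaves three problems open.
\begin{enumerate}
\item Is \MSO\Disc\ in \XP\ parameterized by cliquewidth?
\item Is \FO\Disc\ in \FPT\ parameterized by bandwidth? They conjecture that it is not.
\item Are \FO\Disc\ and \MSO\Disc\ in \FPT\ parameterized by maximum leaf number? They conjecture that an \FPT\ algorithm exists.
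\end{enumerate}
We settle all three.

\section{Main results}

Our main theorem answers the first question. Throughout, $\cw$ is the cliquewidth of the input graph and $k\ge1$ is the number of tokens.

\begin{restatable}{theorem}{thmMain}\label{thm:main}
\MSO\Disc\ can be solved in time $f(|\phi|,\cw)\cdot k^{2\cw}\cdot n^{\Oof(1)}$ for a computable function~$f$. No decomposition of the graph is required as input.
\end{restatable}

This contains the treewidth theorem of~\cite{BMMNS}; see the end of Section~\ref{sec:dp}. The closest earlier result for cliquewidth is due to Saito, Sommer, Suga, Suzuki, and Tamura~\cite{SSSST}. Given a $w$-expression, they solve the discovery variants of \textsc{Vertex Cover}, \textsc{Independent Set}, \textsc{Dominating Set}, and \textsc{Feedback Vertex Set} in time $n^{\Oof(w)}$, using tables with up to $n^{5w+2}$ entries. We use their idea of counting the slides into and out of each label.

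Combining these counters with logical types already gives membership in \XP. The difficulty lies in the exponent. An optimal expression is out of reach, since it is \NP-complete to decide whether a graph has cliquewidth at most $92$~\cite{paraNP}. The recent \FPT\ $2$-approximation of cliquewidth~\cite{approx} would double our exponent to $4\cw$.

We therefore introduce the \emph{relaxed cliquewidth} $\rcw\le\cw$, in which labels are chosen afresh at every union. An uncrossing argument shows that two counters per label still suffice (Section~\ref{sec:dp}). Unlike cliquewidth, the relaxed parameter can be computed exactly in \FPT\ time (Section~\ref{sec:width}).

\begin{restatable}{theorem}{thmWidth}\label{thm:width}
Given a graph $G$ and an integer $w\ge1$, one can decide whether $\rcw(G)\le w$, and if so find a decomposition of width at most $w$, in time $f(w)\cdot n^{\Oof(1)}$ for a computable function $f$.
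\end{restatable}

In Section~\ref{sec:seth} we show that the exponent of Theorem~\ref{thm:main} is optimal. The reason is that one complete bipartite graph can carry two independent numbers, one in each direction.

\begin{restatable}{theorem}{thmSETH}\label{thm:seth}
There is an \FO-formula $\phi$ such that, unless SETH fails, $\phi$\Disc\ cannot be solved in time $f(w)\cdot n^{(2-\varepsilon)w+c}$ for any function $f$ and constants $\varepsilon,c>0$, even when a linear $w$-expression of the graph is given.
\end{restatable}

Our last theorem, proved in Section~\ref{sec:leaf}, answers the other two questions. We write $\ml$ for the maximum leaf number and $\bw$ for the bandwidth.

\begin{restatable}{theorem}{thmLeaf}\label{thm:leaf}
There is an \FO-formula $\psi$ without colors such that $\psi$\Disc\ is \Wone-hard parameterized by $\ml+\bw$, even on planar graphs of maximum degree seven. Unless ETH fails, it cannot be solved in time $f(\bw)\cdot n^{o(\bw)}$ on such graphs, nor in time $f(\ml)\cdot n^{o(\ml/\log\ml)}$ on general graphs, for any computable function $f$.
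\end{restatable}

A graph of small maximum leaf number consists of a few long paths, which leave no room for the usual selection gadgets. Our reduction encodes lists of numbers in the initial positions of the tokens instead. The cost of a path contains a quadratic term, and it is minimum only when both ends of the path agree on a number from the list.

\section{Other Background and Related Work}

Grobler et al.~\cite{GMMNRS} showed that the discovery variants of \textsc{Vertex Cover}, \textsc{Independent Set}, and \textsc{Dominating Set} are $\mathsf{XNLP}$-hard parameterized by pathwidth. Gerhard et al.~\cite{GMSSW} showed that \textsc{Vertex Cover Discovery} is \Wone-hard parameterized by cutwidth. These results concern natural problems, whereas our lower bounds use formulas designed for the purpose. On the other hand, bounded bandwidth and bounded maximum leaf number are stronger restrictions than bounded cutwidth. Gerhard et al.\ also gave first-order meta-theorems in which $k$ is part of the parameter, including one for cliquewidth.

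The result closest to Theorem~\ref{thm:width} is the exact \FPT\ algorithm for module-width~\cite{approx}, which yields the $2$-approximation mentioned above. Module-width measures each set of a decomposition separately. Our parameter also measures how two sets are merged, and this is what the exponent $2\cw$ requires.

The outline of our proof of Theorem~\ref{thm:width} is classical. One shows that an optimal decomposition need not alternate often between the sides of a simple cut. This idea goes back to Bodlaender and Kloks~\cite{BK} and Lagergren and Arnborg~\cite{LA}. Boja\'nczyk and Pilipczuk~\cite{BP} call it \emph{dealternation}, and it was developed for rankwidth in~\cite{JKO,KS}. One then replaces parts of the graph by small equivalent ones, as in the graph reduction method of Arnborg et al.~\cite{ACPS}. Our contribution is an exchange lemma that makes this outline work for relaxed cliquewidth.

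The reduction for Theorem~\ref{thm:seth} uses the layout of Lokshtanov, Marx, and Saurabh~\cite{LMS}, with a row for each group of variables and a column for each clause. The reduction for Theorem~\ref{thm:leaf} passes through a numerical problem similar to \textsc{Planar Arc Supply}~\cite{BLP}, which is also used in~\cite{BMMNS}.

\section{Preliminaries}

\subsection{Colored graphs}

Graphs are finite and simple, and $[r]=\{1,\dots,r\}$. A \emph{colored graph} has some distinguished vertex sets, called colors. Let $X\subseteq V(G)$. The \emph{trace} of $v\in X$ outside $X$ is $N(v)\setminus X$. The \emph{classes} of $X$ are the maximal sets of vertices of $X$ with the same trace.

We use two immediate facts. If $X\subseteq X'$, then each class of $X$ lies in a class of $X'$. If $X$ and $X'$ are disjoint, then a class of $X$ and a class of $X'$ are joined by all possible edges or by none.

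\subsection{Logic}

Formulas of \FO\ use adjacency, equality, colors, and quantification over vertices. The logic \MSO\ adds quantification over vertex sets, and \MSOT\ adds quantification over edge sets as well. The \emph{$q$-type} of a colored graph is the set of \MSO-sentences of quantifier rank at most $q$ that it satisfies. We treat free set variables as colors. We need the standard composition theorem.

\begin{lemma}[\cite{CMR,Mak}]\label{lem:fv}
The number of $q$-types of graphs with $c$ colors is bounded by a computable function of $q$ and $c$, and the $q$-type of a given graph is computable. Suppose $G$ is obtained from the disjoint union of $G_1$ and $G_2$ by adding all edges between prescribed colors of $G_1$ and prescribed colors of $G_2$, and then forming new colors as unions of old ones. Then the $q$-type of $G$ can be computed from the $q$-types of $G_1$ and $G_2$ and the description of this operation.
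\end{lemma}

\subsection{Solution discovery}

Let $\phi(X)$ be a formula with one free set variable. An instance of $\phi$\Disc\ consists of a colored graph $G$, a set $S$ of $k$ vertices, and a budget $b$. It is a yes-instance if at most $b$ slides move the tokens from $S$ to a set $T$ with $|T|=k$ and $G\models\phi(T)$. As in~\cite{BMMNS}, tokens may share a vertex in intermediate positions. In $\mathcal L$\Disc, a formula $\phi$ of the logic $\mathcal L$ is part of the input.

An \emph{arc} is an ordered pair of adjacent vertices. A \emph{flow} from $S$ to $T$ is a multiset $F$ of arcs such that
\[
 \deg_F^+(v)-\deg_F^-(v)=\mathbf 1_S(v)-\mathbf 1_T(v)\qquad\text{for every }v\in V(G).
\]

\begin{lemma}\label{lem:flow}
The set $T$ can be reached from $S$ with at most $b$ slides if and only if there is a flow from $S$ to $T$ with at most $b$ arcs. A flow from $S$ to $T$ of minimum size is a sum of at most $k$ shortest paths.
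\end{lemma}

\begin{proof}
The slides of a transformation form a flow. Conversely, a flow decomposes into cycles and paths, where the paths match $S\setminus T$ with $T\setminus S$. We slide one token along each path. In a minimum flow there is no cycle, and no path can be replaced by a shorter one.
\end{proof}

In particular, we may assume $b\le n^2$.

\subsection{Parameterized complexity and structural graph parameters}

See~\cite{book} for parameterized complexity and for the Exponential Time Hypothesis (ETH) and its strong form (SETH). SETH implies that satisfiability of CNF formulas with $n_0$ variables and $m$ clauses cannot be decided in time $2^{(1-\delta)n_0}(n_0+m)^{\Oof(1)}$ for any $\delta>0$.

A \emph{$w$-expression} builds a graph from single vertices with labels in $[w]$. Its operations are disjoint union, renaming a label, and adding all edges between two distinct labels. It is \emph{linear} if one operand of each union is a single vertex. The \emph{cliquewidth} $\cw(G)$ is the least $w$ for which $G$ has a $w$-expression.

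The \emph{bandwidth} $\bw(G)$ is the least $r$ such that $V(G)$ has an ordering in which adjacent vertices are at most $r$ positions apart. The \emph{maximum leaf number} $\ml(G)$ of a connected graph is the largest number of leaves of a spanning tree.

A \emph{decomposition} of a nonempty set $X\subseteq V(G)$ is a rooted tree whose leaves are the elements of $X$ and whose inner nodes have two children each. We write $X_t$ for the set of leaves below a node $t$. A decomposition of $G$ is a decomposition of $V(G)$.

\begin{lemma}[Oum and Seymour~\cite{OS}]\label{lem:os}
Given $G$ and $w$, in time $2^{\Oof(w)}n^{\Oof(1)}$ one can either conclude that every decomposition of $G$ has a set $X_t$ with more than $w$ classes, or find a decomposition in which every $X_t$ and every $V(G)\setminus X_t$ has at most $2^{3w+1}$ classes.
\end{lemma}

Indeed, their algorithm either certifies that the rankwidth exceeds $w$ or finds a rank decomposition of width at most $3w+1$. A binary matrix with $w$ distinct rows has rank at most $w$, and one of rank $\rho$ has at most $2^\rho$ distinct rows and at most $2^\rho$ distinct columns.

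\section{\texorpdfstring{\MSO}{MSO1}-Discovery Parameterized by Cliquewidth is in \texorpdfstring{\XP}{XP}}\label{sec:dp}

In this section we derive Theorem~\ref{thm:main} from Theorem~\ref{thm:width}. We start with the one property of the labels of an expression that our algorithm uses.

\begin{definition}
A \emph{merge} is a pair $(X_1,X_2)$ of disjoint vertex sets, called its \emph{sides}. The \emph{pending neighbors} of $u\in X_i$ are the vertices of $N(u)\setminus X_i$. A set $C\subseteq X_1\cup X_2$ is a \emph{label} of the merge if every pending neighbor of a vertex of $C$ is adjacent to all of $C$. We write $\lab(X_1,X_2)$ for the least number of labels that partition $X_1\cup X_2$.

A decomposition has \emph{width at most $w$} if $\lab(X_{t_1},X_{t_2})\le w$ for all siblings $t_1,t_2$. Here neighborhoods are always taken in the whole graph $G$. The \emph{relaxed cliquewidth} $\rcw(G)$ is the least $w\ge1$ such that $G$ has a decomposition of width at most $w$.
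\end{definition}

A label lies in one class of $X_1\cup X_2$ and meets at most one class of each side. Hence $X_1$, $X_2$, and $X_1\cup X_2$ each have at most $\lab(X_1,X_2)$ classes. Conversely, any set of vertices with the same pending neighbors is a label.

\begin{lemma}\label{lem:labels}
We have $\rcw(G)\le\cw(G)$. If $\lab(X_1,X_2)\le w$, then a partition into at most $w$ labels can be found in time $f(w)\cdot n^{\Oof(1)}$.
\end{lemma}

\begin{proof}
The unions of a $w$-expression form a decomposition. Suppose that $u$ and $v$ have the same label in the expression just after some union, and that $z$ is a pending neighbor of $u$. The edge $uz$ is created by a later operation. At that time $u$ and $v$ still have the same label, so $vz$ is an edge too. This proves the first claim.

Call two vertices \emph{compatible} if they form a label. A set is a label exactly when its vertices are pairwise compatible. Group the vertices by their side, their trace outside this side, and the set of traces of the other side that their neighborhood contains. There are at most $2w2^w$ groups. Vertices in one group are compatible, and the compatibility of two vertices depends only on their groups. We can therefore keep each group in one label and try all assignments of groups to labels.
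\end{proof}

An algorithm that adds up the counters of the two sides of a label forgets on which side a slide starts. The next lemma shows that this information is not needed when both sides contribute.

\begin{lemma}\label{lem:uncross}
Fix a decomposition of $G$, and let $T$ be reachable from $S$. There is a minimum flow $F$ from $S$ to $T$ with the following properties.
\begin{enumerate}
\item For every node $t$ and class $K$ of $X_t$, at most $k$ arcs of $F$ go from $K$ to $V(G)\setminus X_t$, and at most $k$ arcs go in the opposite direction.
\item Let $C$ be a label of a merge $(X_1,X_2)$ of the decomposition, and let $\{i,j\}=\{1,2\}$. If an arc of $F$ goes from $C\cap X_i$ to $X_j$, then no arc of $F$ goes from $C\cap X_j$ to $V(G)\setminus X_j$. The same holds with all arcs reversed.
\end{enumerate}
\end{lemma}

\begin{proof}
The \emph{depth} of an arc is the depth of the lowest common ancestor of its ends. Choose a minimum flow $F$ of maximum total depth.

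Suppose that a shortest path uses an arc $(u,z)$ and later an arc $(u',z')$, where $u,u'\in K$ and $z,z'\notin X_t$. Then $uz'$ is an edge, and it shortens the path. So a shortest path has at most one arc from $K$ to $V(G)\setminus X_t$ and, by reversal, at most one arc in the opposite direction. Property~1 follows from Lemma~\ref{lem:flow}.

Suppose that $F$ contains arcs $(u,y)$ and $(v,z)$ with $u\in C\cap X_i$, $y\in X_j$, $v\in C\cap X_j$, and $z\notin X_j$. Then $y$ is pending for $u$ and $z$ is pending for $v$. Hence $vy$ and $uz$ are edges. Replacing the two arcs by $(v,y)$ and $(u,z)$ gives a flow of the same size. The arc $(v,y)$ lies inside $X_j$, so it is deeper than $(u,y)$. The arc $(u,z)$ is deeper than $(v,z)$ if $z\in X_i$, and equally deep otherwise. This contradicts the choice of $F$. The argument for reversed arcs is the same.
\end{proof}

\thmMain*

\begin{proof}
We run the algorithm of Theorem~\ref{thm:width} for $w=1,2,\dots$ until it returns a decomposition. By Lemma~\ref{lem:labels}, we have $w\le\cw$, and we can fix a partition into at most $w$ labels at every inner node. Let $q$ be the quantifier rank of $\phi$. We ignore colors that do not occur in $\phi$.

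A \emph{state} of a node $t$ is a tuple $(\theta,x,y,c)$. Here $\theta$ is a $q$-type, $x$ and $y$ map the classes of $X_t$ to $\{0,\dots,k\}$, and $0\le c\le b$. The state is \emph{valid} if there are a set $T_t\subseteq X_t$, a multiset $F_t$ of $c$ arcs of $G[X_t]$, and multisets $O,I$ of vertices of $X_t$ such that:
\begin{itemize}
\item $\theta$ is the $q$-type of $G[X_t]$, with $T_t$ and the classes of $X_t$ as additional colors;
\item each class $K$ contains $x(K)$ elements of $O$ and $y(K)$ elements of $I$; and
\item every $v\in X_t$ satisfies
$\deg^+_{F_t}(v)+O(v)-\deg^-_{F_t}(v)-I(v)=\mathbf 1_S(v)-\mathbf 1_{T_t}(v)$.
\end{itemize}
Thus $O$ and $I$ are the tails and heads of slides whose other ends have not been chosen yet.

We compute a set $\Sol_t$ of states for every node $t$. We accept if the set of the root contains a state $(\theta,0,0,c)$ such that $\theta$ contains $\phi$.

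\subparagraph*{Leaf node.} We let $\Sol_t$ consist of all valid states, which are easy to list.

\subparagraph*{Inner node.} Let $t$ have children $t_1,t_2$, and write $X_i=X_{t_i}$. Give each label an \emph{out-port} and an \emph{in-port}. A \emph{mode} assigns to each port one of the sets $\{1\}$, $\{2\}$, $\{1,2\}$, namely the sides that the port \emph{allows}. For each of the at most $3^{2w}$ modes we perform four steps. They handle triples $(\theta,z,c)$, where $z$ is a vector of nonnegative integers indexed by the ports. Triples with $c>b$ are always dropped.
\begin{enumerate}
\item \emph{Spread.} For $i\in\{1,2\}$, consider all vectors $z$ with entries at most $k$ that are nonzero only on ports that allow side $i$ and whose label meets $X_i$. For a class $K$ of $X_i$, let $x(K)$ be the sum of $z$ over the out-ports of the labels that meet $K$. Define $y(K)$ in the same way with in-ports. Put $(\theta,z,c)$ on list $i$ whenever $(\theta,x,y,c)\in\Sol_{t_i}$.
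\item \emph{Add.} Form all triples $(\theta,z_1+z_2,c_1+c_2)$, where $(\theta_i,z_i,c_i)$ is on list $i$ and $\theta$ is obtained from $\theta_1,\theta_2$ by Lemma~\ref{lem:fv}.
\item \emph{Connect.} Close the set of triples under the following operation. Take labels $C,D$ and $\{i,j\}=\{1,2\}$ such that the out-port of $C$ allows only side $i$, the in-port of $D$ allows only side $j$, and there is an edge between $C\cap X_i$ and $D\cap X_j$. If both ports have positive entries, decrease both entries by one and increase $c$ by one.
\item \emph{Collect.} For each triple and each class $K$ of $X_t$, let $x(K)$ and $y(K)$ be the sums of $z$ over the out-ports and the in-ports of the labels contained in $K$. If no sum exceeds $k$, add $(\theta,x,y,c)$ to $\Sol_t$.
\end{enumerate}

\subparagraph*{Soundness.} We show by induction that all computed states are valid. Take witnesses for the two states of the children. In Step~1, distribute the elements of $O$ and $I$ in each class $K$ among the ports of the labels that meet $K$, as prescribed by $z$. An element need not belong to the label of its port. In Step~2, unite the two witnesses.

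In Step~3, the out-port of $C$ holds only elements of the class of $X_i$ that meets $C$. The in-port of $D$ holds only elements of the class of $X_j$ that meets $D$. These classes are joined by an edge, and hence by all edges. So we can remove one element from each port and add the arc between them to $F_t$. This preserves the equation at every vertex.

In Step~4, each element held by a port of $C$ lies in a class of a side that meets $C$. It therefore lies in the class of $X_t$ that contains $C$, and the resulting state is valid. Finally, a valid state $(\theta,0,0,c)$ of the root is witnessed by a flow with $c\le b$ arcs. By Lemma~\ref{lem:flow}, we accept only yes-instances.

\subparagraph*{Completeness.} Let $T$ be a solution, and let $F$ be the flow of Lemma~\ref{lem:uncross}. For a node $t$, take $T_t=T\cap X_t$, the arcs of $F$ inside $X_t$, the tails of the arcs leaving $X_t$, and the heads of the arcs entering $X_t$. By Property~1, these data define a state. We show by induction that this state belongs to $\Sol_t$, which is clear for leaves.

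Let $t$ be an inner node. On the out-port of a label $C$, let $z_i$ count the arcs of $F$ from $C\cap X_i$ to $V(G)\setminus X_i$. On its in-port, let $z_i$ count the arcs in the opposite direction. Let each port allow exactly those sides $i$ for which its entry in $z_i$ is positive; if there is none, choose arbitrarily. For this mode, Step~1 lists $z_1$ and $z_2$ with the correct types and costs, and Step~2 adds them. By Property~2, each arc from $X_i$ to the other side $X_j$ is counted at an out-port that allows only side $i$ and at an in-port that allows only side $j$. Step~3 can therefore account for all these arcs. Step~4 then yields the state of $t$. At the root this state is accepting.

\subparagraph*{Running time.} Let $D=(2k+1)^{2w}(2b+1)$. There are at most $D$ triples of each type. Steps~1 and~4 scan the triples, and Step~3 is a search in a digraph of outdegree at most $w^2$ on the triples.

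For Step~2, encode $(z,c)$ as an integer in mixed radix, using base $2k+1$ for the ports and base $2b+1$ for $c$. Adding the codes of two listed triples causes no carry. For each pair of types, Step~2 is thus one multiplication of polynomials of degree less than $D$. It takes time $D\log^{\Oof(1)}D$ by the fast Fourier transform. There are fewer than $2n$ nodes, and $D\le 9^wk^{2w}(2n^2+1)$. The claimed bound follows.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} implies the \XP\ algorithm of~\cite{BMMNS} for \MSOT\ and treewidth. Subdivide every edge and color the new vertices. An \MSOT-formula becomes an \MSO-formula, to which we add that $X$ contains only original vertices. Distances between original vertices double, so we double $b$.

The exponent also stays linear, because the new graph has relaxed cliquewidth at most $\tw+3$. To see this, follow a nice tree decomposition. When a vertex is forgotten, add it and then its missing subdivision vertices, one at a time. Apart from the vertex being forgotten and the vertex being added, every vertex has no pending neighbor or a single one in the current bag.
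\end{remark}

\section{Computing Relaxed Cliquewidth is in \texorpdfstring{\FPT}{FPT}}\label{sec:width}

In this section we prove Theorem~\ref{thm:width}. Fix $w$, and call a nonempty vertex set \emph{buildable} if it has a decomposition of width at most $w$.

Let $(A,B)$ be a partition of $V(G)$ such that $A$ and $B$ have at most $r$ classes each. We show that a buildable graph can be built in a bounded number of stages, each of which performs a single merge or works on only one of $A$ and $B$. The idea is to let the construction of $B$ wait at a point where it occupies few labels while the construction of $A$ proceeds, and vice versa.

\subsection{Dealternation}

Let $\mathcal A=\{N(u)\cap B: u\in A\}$. The \emph{kind} of a vertex $v\in B$ is the pair
\[
 \bigl(N(v)\cap A,\ \{\alpha\in\mathcal A:\alpha\subseteq N(v)\}\bigr).
\]
There are at most $r2^r$ kinds, and vertices of the same kind belong to the same members of $\mathcal A$.

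Let $Z\subseteq B$. A vertex $v\in Z$ \emph{imitates} $\alpha\in\mathcal A$ in $Z$ if $N(v)\cap(B\setminus Z)=\alpha\setminus Z$. It is \emph{private} in $Z$ if it imitates no member of $\mathcal A$. The \emph{profile} of $Z$ consists of
\begin{itemize}
\item the set of kinds that occur in $B\setminus Z$, and
\item the set of pairs $(\text{kind of }v,\alpha)$ such that $v\in Z$ imitates $\alpha$ in $Z$.
\end{itemize}
A vertex that imitates $\alpha$ in $Z$ also does so in every larger set. So as $Z$ grows, the first set shrinks and the second grows. Hence, if $Z\subseteq Z'\subseteq Z''$ and $Z,Z''$ have the same profile, then so does $Z'$.

For $X\subseteq V(G)$, let $p_B(X)$ be the number of distinct traces $N(v)\setminus X$ of vertices $v$ that are private in $X\cap B$. Exchanging the roles of $A$ and $B$, we define kinds and profiles in $A$ and the number $p_A(X)$. The next two lemmas also hold with these roles exchanged.

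\begin{lemma}\label{lem:restrict}
Let $X$ be buildable, and suppose that every kind occurring in $X\cap B$ also occurs in $B\setminus X$. Then $X\cap A$ is empty or buildable.
\end{lemma}

\begin{proof}
Restrict a decomposition of $X$ to the leaves in $A$, and restrict the labels of each merge to $A$. Two vertices of $A$ in the same label have the same neighbors in $B\setminus X$. By the assumption on kinds, they have the same neighbors in all of $B$. Their pending neighbors in $A$ have not changed. So the restricted sets are labels.
\end{proof}

\begin{lemma}[Exchange]\label{lem:exchange}
Let $(X_1,X_2)$ be a merge, and put $X=X_1\cup X_2$, $Y_i=X_i\cap A$, and $Z_i=X_i\cap B$. Let $Z'\subseteq B$. Suppose that $Z_1$, $Z_1\cup Z_2$, and $Z'$ have the same profile, and that $p_B(Y_1\cup Z')\le p_B(X)$. Then
\[
 \lab(Y_1\cup Z',\,Y_2)\le\lab(X_1,X_2).
\]
\end{lemma}

\begin{proof}
Let $B^\circ$ be the set of all vertices of $B$ whose kind occurs in $B\setminus X$. Since the profiles are equal, $B^\circ$ contains $B\setminus Z'$ and $B\setminus Z_1$. In particular, it contains $Z_2$. Two members of $\mathcal A$ that agree on $B\setminus X$ agree on $B^\circ$.

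Take an optimal partition of $X$ into labels. All vertices of a label have the same trace outside $X$. So a label that contains a private vertex of $Z_1\cup Z_2$ contains only such vertices, and there are at least $p_B(X)$ labels of this sort. We discard them. In their place, we group the private vertices of $Z'$ by their traces outside $Y_1\cup Z'$. This gives at most $p_B(X)$ groups, and each is a label of the new merge.

To every other vertex $x$ of the new merge we assign a vertex $\bar x\in X$ and a set $\alpha_x\in\mathcal A$.
\begin{itemize}
\item If $x\in Y_1\cup Y_2$, let $\bar x=x$ and $\alpha_x=N(x)\cap B$.
\item If $x\in Z'$ is not private, let $\alpha_x$ be a set that $x$ imitates in $Z'$. Let $\bar x\in Z_1$ be a vertex of the same kind that imitates $\alpha_x$ in $Z_1$. It exists because the profiles are equal.
\end{itemize}
In both cases the label of $\bar x$ was not discarded. We group the vertices $x$ according to the label of $\bar x$. It remains to show that these groups are labels of the new merge.

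Let $x,y$ be in one group, and let $z$ be a pending neighbor of $x$ in the new merge. We must show that $z$ is adjacent to $y$. The vertices $\bar x$ and $\bar y$ have the same trace outside $X$. Hence $\alpha_x$ and $\alpha_y$ agree on $B\setminus X$, and therefore on $B^\circ$.

\emph{Case 1: $z\in A$.} The vertices $x$ and $\bar x$ lie on corresponding sides and have the same neighbors in $A$. So $z$ is pending for $\bar x$ in the old merge. It is thus adjacent to $\bar y$, and hence to $y$.

\emph{Case 2: $z\in B\setminus Z'$.} On this set, the neighborhoods of $x$ and $y$ agree with $\alpha_x$ and $\alpha_y$, respectively. Since $z\in B^\circ$, it is adjacent to $y$.

\emph{Case 3: $z\in Z'$.} Then $x\in Y_2$ and $z\in\alpha_x$. We claim that $\alpha_x\subseteq N(\bar y)$. A vertex of $\alpha_x\setminus Z_2$ is pending for $x$ in the old merge, so it is adjacent to $\bar y$. A vertex of $\alpha_x\cap Z_2$ lies in $B^\circ$, hence in $\alpha_y\setminus Z_1$, so it is adjacent to $\bar y$ as well. This proves the claim. Either $y=\bar y$, or $y$ and $\bar y$ are vertices of $B$ of the same kind. In both cases $\alpha_x\subseteq N(y)$.
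\end{proof}

\begin{definition}
A \emph{plan} for a set $X$ is a rooted tree whose nodes $t$ carry vertex sets $W_t$, with $X$ at the root. Each node has one of the following roles.
\begin{itemize}
\item An \emph{$A$-leaf} carries a single vertex of $A$.
\item A \emph{merge node} $t$ has two children $t_1,t_2$. The set $W_t$ is the disjoint union of $W_{t_1}$ and $W_{t_2}$, and $\lab(W_{t_1},W_{t_2})\le w$.
\item An \emph{$A$-node} $t$ has one child $s$. It comes with an ordered partition of $W_t\setminus W_s$ into any number of \emph{pieces} $D_1,D_2,\ldots\subseteq A$, possibly none. Each piece comes with a decomposition of width at most $w$, and $\lab(W_s\cup D_1\cup\dots\cup D_{i-1},D_i)\le w$ for all $i$.
\item \emph{$B$-leaves} and \emph{$B$-nodes} are defined symmetrically.
\end{itemize}
\end{definition}

A plan for $X$ expands to a decomposition of $X$ of width at most $w$. The converse holds with a bound on the number of nodes.

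\begin{lemma}\label{lem:plan}
There is a computable function $L$ such that every decomposition of $G$ of width at most $w$ can be turned into a plan for $V(G)$ with at most $L(r,w)$ nodes. This takes time $f(r,w)\cdot n^{\Oof(1)}$.
\end{lemma}

\begin{proof}
The \emph{mark} of a node $t$ of the decomposition consists of $p_B(X_t)$ and the profiles of $X_t\cap A$ and $X_t\cap B$. Since $p_B(X_t)\le w$, the number of marks is at most some computable $h_0=h_0(r,w)$. Order the marks linearly so that smaller values of $p_B$ come first. Call a proper descendant $s$ of $t$ a \emph{shortcut} for $t$ if $s$ and $t$ have the same mark and no node between them has a smaller mark.

\subparagraph*{Using a shortcut.} Let $s$ be a shortcut for $t$. We show that a plan for $X_s$ extends to a plan for $X_t$ with three more nodes. Let $s=s_0,\dots,s_m=t$ be the path between them, and put $Y_i=X_{s_i}\cap A$ and $Z_i=X_{s_i}\cap B$. All $Y_i$ have the same profile, and so do all $Z_i$.

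The set $X_{s_i}\setminus X_{s_{i-1}}$ is buildable. Its vertices in $B$ lie outside $Z_{i-1}$, so their kinds occur outside $Z_i$. By Lemma~\ref{lem:restrict}, the set $Y_i\setminus Y_{i-1}$ is empty or buildable. The same holds for $Z_i\setminus Z_{i-1}$. We use the nonempty ones among these sets as pieces.

Whether two vertices of $B$ have the same neighbors in $A\setminus Y_i$ depends only on the kinds that occur there. Hence $\beta_j=p_B(Y_i\cup Z_j)$ does not depend on $i$. Likewise, $\gamma_i=p_A(Y_i\cup Z_j)$ does not depend on $j$. As $s$ is a shortcut, $\beta_0=\beta_m=\min_j\beta_j$. Choose $i^*$ such that $\gamma_{i^*}$ is minimum. We pass through the sets
\[
 Y_0\cup Z_0,\qquad Y_{i^*}\cup Z_0,\qquad Y_{i^*}\cup Z_m,\qquad Y_m\cup Z_m
\]
using an $A$-node, a $B$-node, and an $A$-node, and we add the pieces in their original order. To check the addition of the piece with index $i$, apply Lemma~\ref{lem:exchange} to the merge $(X_{s_{i-1}},X_{s_i}\setminus X_{s_{i-1}})$. In the first stage take $Z'=Z_0$, and in the third take $Z'=Z_m$. In the second stage use the symmetric statement with $Y_{i^*}$. Each addition needs at most $w$ labels, as required.

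\subparagraph*{Counting nodes.} Put $c(t)=1$ for a leaf $t$. For a node $t$ with children $t_1,t_2$, let $c(t)$ be the minimum of $c(t_1)+c(t_2)+1$ and of $c(s)+3$ over all shortcuts $s$ for $t$. Working bottom-up, we construct a plan for $X_t$ with $c(t)$ nodes in the stated time. It remains to bound $c(t)$.

Define $g_0(x)=x$ and $g_h(x)=g_{h-1}(2g_{h-1}(x)+4)$, and note that $g_h(x)\ge x$. We prove the following by induction on $h$, in the manner of the McNaughton--Yamada construction~\cite{MY}.
\begin{quote}
Let $U$ be a set of nodes with at most $h$ distinct marks, and let $x\ge1$. If $c(s)\le x$ for every $s\notin U$ whose parent is in $U$, then $c(t)\le g_h(x)$ for every $t\in U$.
\end{quote}
For $h=0$ the set $U$ is empty. Otherwise, let $U_0$ consist of the nodes of $U$ with the least mark, and let $t\in U_0$. Choose a lowest node $s\in U_0$ that can be reached from $t$ by a downward path in $U$. Then $s=t$ or $s$ is a shortcut for $t$.

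Apply the induction hypothesis to the proper descendants of $s$ that can be reached from $s$ by downward paths in $U$. None of them is in $U_0$. So each child $s'$ of $s$, whether in $U$ or not, has $c(s')\le g_{h-1}(x)$. Hence $c(s)\le2g_{h-1}(x)+1$ and $c(t)\le2g_{h-1}(x)+4$. This holds for every $t\in U_0$. We finish by applying the induction hypothesis to $U\setminus U_0$, with $2g_{h-1}(x)+4$ in place of $x$.

Taking all nodes as $U$ proves the lemma with $L(r,w)=g_{h_0}(1)$.
\end{proof}

\subsection{Replacement}

A \emph{part} is a graph whose vertex set is partitioned into $r$ possibly empty colors. For parts $A,B$ and $M\subseteq[r]^2$, let $A\otimes_MB$ be their disjoint union together with all edges between color $i$ of $A$ and color $j$ of $B$, for $(i,j)\in M$. In this graph, $A$ and $B$ have at most $r$ classes each.

The condition $\lab(X_1,X_2)\le w$ is expressed by an \MSO-formula, whose quantifier rank $q\ge1$ depends only on $w$. Write $\tp(A,Y_1,Y_2)$ for the $q$-type of $A$ with additional colors $Y_1,Y_2$. By Lemma~\ref{lem:fv}, whether $\lab(Y_1\cup Z_1,Y_2\cup Z_2)\le w$ holds in $A\otimes_MB$ depends only on $M$ and on the pair
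\begin{equation}\label{eq:pair}
 \bigl(\tp(A,Y_1,Y_2),\ \tp(B,Z_1,Z_2)\bigr).
\end{equation}

A \emph{half-plan} for $A$ describes what a plan does inside $A$, without any condition on widths. Formally, it is a rooted tree with roles as in a plan and sets $Y_t\subseteq A$, with all of $A$ at the root. The set $Y_t$ is a singleton at an $A$-leaf and empty at a $B$-leaf. It is the disjoint union of the sets of the children at a merge node, and equal to the set of the child at a $B$-node. At an $A$-node, it arises from the set of the child by adding a sequence of disjoint new pieces, each with a decomposition.

The \emph{summary} of a half-plan records the tree, the roles, and the following types:
\begin{itemize}
\item at a merge node with children $t_1,t_2$, the type $\tp(A,Y_{t_1},Y_{t_2})$;
\item at a $B$-node $t$, the type $\tp(A,Y_t,\emptyset)$;
\item at an $A$-node, the set of types of the merges that add a piece and, separately, the set of types of the merges inside the decompositions of the pieces.
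\end{itemize}
The \emph{signature} of $A$ consists of $\tp(A,\emptyset,\emptyset)$ and the set of summaries of all its half-plans with at most $L(r,w)$ nodes. The number of signatures is at most some computable $\sigma=\sigma(r,w)$. The signature of a given part can be computed by brute force.

\begin{lemma}\label{lem:replace}
Let $A$ and $A'$ have the same signature. A decomposition of $A\otimes_MB$ of width at most $w$ can be turned into one of $A'\otimes_MB$ in time $f(r,w,|A|,|A'|)\cdot(|B|+1)^{\Oof(1)}$.
\end{lemma}

\begin{proof}
Compute a plan by Lemma~\ref{lem:plan}. It induces a half-plan for $A$. Find a half-plan for $A'$ with the same summary by brute force, and substitute it, leaving everything in $B$ unchanged.

Every merge of the result has the same pair~\eqref{eq:pair} as some merge of the old plan. For merge nodes this is immediate. At an $A$-node $t$, the second type is $\tp(B,W_t\cap B,\emptyset)$ for all additions of pieces and $\tp(B,\emptyset,\emptyset)$ for all merges inside pieces. The summary preserves the two corresponding sets of first types. At a $B$-node $t$, the second types do not change. The first type is $\tp(A,Y_t,\emptyset)$ or $\tp(A,\emptyset,\emptyset)$, and both are preserved. Hence the result is a plan for $A'\otimes_MB$.
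\end{proof}

\thmWidth*

\begin{proof}
We apply Lemma~\ref{lem:os}. In its first outcome, $\rcw(G)>w$. Otherwise we obtain a decomposition whose sets and their complements have at most $r=2^{3w+1}$ classes. We process its inner nodes other than the root bottom-up. We maintain a current graph, in which each node stands for a vertex set, and a dictionary that stores at most one part for each signature.

To process a node, let $A$ be the union of the current sets of its children and let $B$ be the rest of the current graph. Coloring $A$ and $B$ by their classes writes this graph as $A\otimes_MB$. We compute the signature of $A$. If it is new, we store $A$. If the dictionary holds a part $A'$ with this signature, we replace the current graph by $A'\otimes_MB$, and the node now stands for the copy of $A'$. By Lemma~\ref{lem:replace}, applied in both directions, this preserves whether the relaxed cliquewidth is at most $w$.

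The parts $A$ and $A'$ have the same $q$-type, so they use the same colors. For every unprocessed node, $A$ lies entirely on one side of the corresponding cut. The adjacency matrix of that cut therefore changes only in the positive multiplicities of its rows or columns. So the bound $r$ on the number of classes is maintained.

By induction, the $j$th stored part has at most $2^j$ vertices. Every part that we examine thus has at most $2^{\sigma+1}$ vertices, and so does the final graph. We solve the problem on the final graph by brute force. If it has a decomposition of width at most $w$, we undo the replacements in reverse order using Lemma~\ref{lem:replace}. There are fewer than $n$ replacements, and every intermediate graph has at most $2^\sigma n$ vertices.
\end{proof}

\section{Hardness for Cliquewidth}\label{sec:seth}

\thmSETH*

We reduce from CNF satisfiability. Take a formula with $n_0$ variables and $m\ge2$ clauses, and let $p$ be a constant to be chosen later. Split the variables into $2p$ groups of size at most $\lceil n_0/2p\rceil$, and put $D=2^{\lceil n_0/2p\rceil}$. For each group, fix a map from $[D]$ onto its truth assignments.

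We create a register for each group and each clause, and a register stores a number. The first $p$ groups pass their numbers from each clause to the next by sending tokens forward. The other $p$ groups send tokens backward through the same complete bipartite graphs.

\subparagraph*{Registers.} For $g\in[2p]$ and $j\in[m]$, the register $R(g,j)$ has $D+1$ cells. Cell $d$ has a \emph{source} $s_d$, an \emph{on node} $a_d$, an \emph{off node} $o_d$, and a \emph{cell node} adjacent to $a_d$ and $o_d$. We add the edge $s_do_d$. For $d\in[D]$, we also add the edge $o_da_{d+1}$ and a \emph{test node} $t_d$ adjacent to $a_d$ and $o_{d+1}$.

\subparagraph*{Clauses.} Clause $j$ has a \emph{clause node}. It is adjacent to the test node $t_d$ of $R(g,j)$ whenever assignment $d$ of group $g$ satisfies the clause.

\subparagraph*{Links.} For $i\in[p]$, let $U(i,j)$ consist of the sources of $R(i,j)$ and the on nodes of $R(p+i,j)$. Let $W(i,j)$ consist of the on nodes of $R(i,j)$ and the sources of $R(p+i,j)$. For $j<m$, add all edges between $U(i,j)$ and $W(i,j+1)$.

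Each source in $W(i,1)\cup U(i,m)$ receives a new pendant node. Each on node in these sets receives a new adjacent source, which has a pendant node of its own.

\medskip
Call the resulting graph $H$. Sources, on nodes, off nodes, cell nodes, and clause nodes form five colors. Let $S$ be the set of all sources and let $b=|S|$. We call the nodes of the final configuration \emph{occupied}. The formula $\phi$, given in Appendix~\ref{app}, states the following.
\begin{enumerate}
\item[A1.] No source is occupied.
\item[A2.] Every cell node has exactly one occupied neighbor.
\item[A3.] No occupied on node is adjacent to an occupied off node.
\item[A4.] Every clause node has a neighbor with exactly two occupied neighbors.
\end{enumerate}

\begin{lemma}\label{lem:sethwidth}
A linear $(p+18)$-expression of $H$ can be constructed in time polynomial in $|V(H)|$.
\end{lemma}

\begin{proof}
We order the nodes by clause. For clause $j$, we first list the clause node. Then, for $i=1,\dots,p$, we list $R(i,j)$ and $R(p+i,j)$ cell by cell. The test node $t_d$ and any new nodes attached to cell $d$ are listed with that cell, which then has at most seven nodes.

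Consider a prefix that ends during step $i$ of clause $j$, where the clause node counts as the start of step $1$. Set aside the clause node and the last two cells that were started. Every other node of the prefix with a neighbor outside the prefix lies in $U(i',j)$ for some $i'\le i$, or in $U(i',j-1)$ for some $i'\ge i$. Within each of these $p+1$ sets, such nodes have the same trace. So the prefix has at most $1+14+(p+1)+1=p+17$ classes. We use one label for each class and one more for the node being added.
\end{proof}

\begin{lemma}\label{lem:sethcorrect}
The CNF formula is satisfiable if and only if $(H,S,b)$ is a yes-instance of $\phi$\Disc.
\end{lemma}

\begin{proof}
Say that a register has \emph{value} $x\in\{0,\dots,D+1\}$ if its occupied on and off nodes are exactly $a_1,\dots,a_x$ and $o_{x+1},\dots,o_{D+1}$. Conditions A2 and A3 say that every register has a value.

Suppose that the numbers $x_g\in[D]$ describe a satisfying assignment. We give all registers of group $g$ the value $x_g$. For $d>x_g$, the token of $s_d$ slides to $o_d$. For $d\le x_g$, it slides to the node $a_d$ of $R(g,j+1)$ if $g\le p$, and of $R(g,j-1)$ if $g>p$. If that register does not exist, the token slides to its pendant node. Each additional source fills its on node if required and otherwise uses its pendant node. This takes $b$ slides and satisfies A1--A4.

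Conversely, consider a solution. By A1 every token moves, so every token slides exactly once. In particular, no clause node is occupied. An occupied node $o_d$ gets its token from $s_d$. So in a register of value $x$, exactly $x$ tokens do not go to off nodes.

Let $i\in[p]$ and $j<m$. These tokens of $R(i,j)$ can only go to on nodes of $R(i,j+1)$, and no other source is adjacent to those nodes. The two registers therefore have the same value. The same argument applies to the tokens sent from $R(p+i,j+1)$ to $R(p+i,j)$. Hence each group $g$ has a single value $x_g$. If $x_g\in[D]$, give the group assignment $x_g$; otherwise give it any assignment. A test node $t_d$ of group $g$ has two occupied neighbors only if $x_g=d$. By A4, every clause is satisfied.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seth}]
The graph $H$ has $\Oof(pmD)$ nodes. Suppose that an algorithm as in the statement exists. We may assume that $\varepsilon<1$, and that $c$ is large enough to cover the construction of $H$ and its expression. Choose $p$ such that $(2-\varepsilon)(p+18)+c\le(2-\varepsilon/2)p$. By Lemmas~\ref{lem:sethwidth} and~\ref{lem:sethcorrect}, we can decide satisfiability in time
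\[
 D^{(2-\varepsilon/2)p}(n_0+m)^{\Oof(1)}=2^{(1-\varepsilon/4)n_0}(n_0+m)^{\Oof(1)},
\]
which contradicts SETH.
\end{proof}

\section{Hardness for Maximum Leaf Number and Bandwidth}\label{sec:leaf}

\thmLeaf*

We reduce from the following problem, which we call \textsc{Edge Labeling}. We are given a connected graph $G$ with at least one edge and maximum degree at most four, and an integer $d$ in unary. For each vertex $v$, we are also given a list of \emph{allowed} maps from the edges at $v$ to $[d]$. The task is to find a map $E(G)\to[d]$ that is allowed at every vertex. We use two known lower bounds.
\begin{itemize}
\item When $G$ is the $\kappa\times\kappa$ grid, the problem includes \textsc{Grid Tiling}. It is therefore \Wone-hard parameterized by $\kappa$ and, under ETH, has no $f(\kappa)\cdot d^{o(\kappa)}$ algorithm~\cite[Theorem~14.28]{book}.
\item Under ETH, binary constraint satisfaction with $\kappa$ constraints and domain $[d]$ has no $f(\kappa)\cdot d^{o(\kappa/\log\kappa)}$ algorithm~\cite{Marx,KMPS}. A connected instance becomes an instance of \textsc{Edge Labeling} with $3\kappa$ vertices. Each constraint becomes a vertex of degree two. Each variable becomes a path with one vertex per occurrence, adjacent to that constraint, and these vertices require equal values on their edges.
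\end{itemize}

We first turn the instance into a system of equations whose unknowns range over lists. We then represent each unknown by a path.

\subparagraph*{Lists.} Greedily find a proper edge coloring $\gamma:E(G)\to\{0,\dots,6\}$. Put $\omega_e=(d+1)^{\gamma(e)}$, $M=(d+1)^7$, and $m=42M$. Define
\begin{align*}
 L_e&=\{36M+6a\omega_e: a\in[d]\} &&\text{for }e\in E(G),\\
 L_v&=\Bigl\{36M-3\sum_{e\ni v}a(e)\omega_e: a\text{ is allowed at }v\Bigr\} &&\text{for }v\in V(G).
\end{align*}
All these numbers are multiples of three in $[m]$. Let $\delta(v)=36M(\deg(v)+2)$. Representations in base $d+1$ are unique. So the instance has a solution if and only if there are $x_e\in L_e$ and $x_v\in L_v$ with
\begin{equation}\label{eq:sum}
 2x_v+\sum_{e\ni v}x_e=\delta(v)\qquad\text{for every }v\in V(G).
\end{equation}
Orient the edges of $G$ arbitrarily, and add at each vertex $v$ a loop with list $L_v$. We call the oriented edges and the loops \emph{links}. Equation~\eqref{eq:sum} sums the values of the links over all their ends at $v$.

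\subparagraph*{Vertex-gadget.} Each vertex $v$ becomes a \emph{hub} with a pendant path of
\[
 \sigma(v)=\delta(v)-m\cdot\deg^-(v)
\]
further nodes, each holding a token. Here $\deg^-(v)\le\deg(v)+1$ is the number of links entering $v$, including the loop. Thus $6M\le\sigma(v)\le216M$.

\subparagraph*{Link-gadget.} Let $\ell=20m$. A link from $u$ to $v$ with list $L$ becomes a path $z_0z_1\cdots z_\ell$, where $z_0$ and $z_\ell$ are the hubs of $u$ and $v$. For a loop they coincide. We attach a leaf to $z_1$. Let $\chi(i)=0$ for $i\in L$ and $\chi(i)=1$ otherwise, so that $\chi(0)=1$. We place tokens on $z_{q_1},\dots,z_{q_m}$, where
\[
 q_i=\ell/2+4i-2+\chi(i)-\chi(i-1).
\]
We have $\ell/2<q_1<\dots<q_m<\ell$ and
\begin{equation}\label{eq:q}
 \sum_{i\le y}(2q_i-\ell)=4y^2+2\chi(y)-2\qquad\text{for }0\le y\le m.
\end{equation}
The \emph{price} of the gadget is $C=\sum_{i\le m}(\ell-q_i)-2$.

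\medskip
This defines an uncolored graph $H$ with $\Oof(|V(G)|\,d^7)$ nodes and a configuration $S$. Hubs have degree between four and seven. The nodes $z_1$ have degree three, and all other nodes have degree at most two. If $G$ is planar, then so is $H$. The budget $b$ is the sum of all prices plus $\sum_v\binom{\sigma(v)+1}{2}$.

A \emph{block} is a path $a_1\cdots a_{12}$ in which $a_2,\dots,a_{12}$ have degree two and exactly the nodes $a_5,a_9,a_{10}$ are occupied. The pattern is asymmetric, so it gives a direction to an uncolored path. The formula $\psi$, given in Appendix~\ref{app}, states the following.
\begin{enumerate}
\item[B1.] Every occupied node lies in a block.
\item[B2.] For every block $a_1\cdots a_{12}$, either $a_1$ has degree three, or $a_1$ has degree two and there is a block $a'_1\cdots a'_{12}$ such that $a'_1\cdots a'_{12}a_1\cdots a_{12}$ is a path.
\end{enumerate}

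We first bound the parameters.

\begin{lemma}\label{lem:params}
We have $\ml(H)=\Oof(|V(G)|)$. If $G$ is the $\kappa\times\kappa$ grid, then $\bw(H)=\Oof(\kappa)$.
\end{lemma}

\begin{proof}
The number of leaves of a tree is two plus the sum of $\deg(x)-2$ over its nodes $x$ of degree at least three. The graph $H$ has $\Oof(|V(G)|)$ such nodes, each of degree at most seven. This gives the first bound.

For the second, order the nodes by their distance from a corner hub. The hubs on the $j$th diagonal of the grid are at distance $j\ell$, and every gadget lies within distance $\ell$ of its hubs. So the nodes at any one distance belong to $\Oof(\kappa)$ gadgets. Each gadget contains at most three of them. Since the distances of adjacent nodes differ by at most one, the bound follows.
\end{proof}

Let $p_1<p_2<\cdots$ be the sequence $5,9,10,17,21,22,\dots$ of positive integers congruent to $5$, $9$, or $10$ modulo $12$. The differences $p_i-4i$ repeat $1,1,-2$. Therefore
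\begin{equation}\label{eq:p}
 P(s):=\sum_{i\le s}p_i=2s(s+1)+(s\bmod3).
\end{equation}
Call $s\ge0$ \emph{admissible} if $3\mid s$ and $4s<\ell$.

\begin{lemma}\label{lem:shape}
A set $T$ satisfies $\psi$ if and only if it consists, for each link-gadget, of the nodes $z_{p_1},\dots,z_{p_s}$ for some admissible $s$ depending on the gadget.
\end{lemma}

\begin{proof}
Suppose that $T$ satisfies $\psi$. Start at any block and repeatedly pass to the preceding block given by B2. We move in one direction through nodes of degree two. As $H$ is connected and not a cycle, we reach a block whose first node has degree three. This node is some $z_1$, and its only neighbor of degree two is $z_2$. So every block has the form $z_{12j+1}\cdots z_{12j+12}$ with $12j+12<\ell$, and all earlier paths of this form in its gadget are blocks. By B1, the set $T$ has the stated form.

Conversely, let $T$ have this form. Then B1 holds. The only adjacent occupied nodes are pairs $z_{12j+9},z_{12j+10}$, and every block has such a pair as its ninth and tenth nodes. A block that runs toward $z_0$ would have a hub as an inner node or need $z_{12j+14}$ to be occupied. Both are impossible. So every block has the form $z_{12j+1}\cdots z_{12j+12}$, and B2 holds.
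\end{proof}

Consider a flow from $S$ to such a set $T$, and a link-gadget that ends with $s$ tokens. Let $x\in\mathbb Z$ be the net flow from $z_0$ to $z_1$, and put $y=s-x$. The net flow from $z_j$ to $z_{j+1}$ is
\[
 F_j=x+|\{i\in[m]:q_i\le j\}|-|\{i\in[s]:p_i\le j\}|.
\]
In particular, the net flow into $z_\ell$ is $m-y$. The flow has at least $\cost(x,s)=\sum_{j=0}^{\ell-1}|F_j|$ arcs in the gadget. The next lemma is the core of the reduction.

\begin{lemma}\label{lem:cost}
For every admissible $s$ and every $x\in\mathbb Z$, we have $\cost(x,s)\ge C$. Equality holds if and only if $x=y$ and $y\in L$.
\end{lemma}

\begin{proof}
Write $a^+=\max(a,0)$. Consider the two sorted lists
\[
 \underbrace{0,\dots,0}_{x^+},\,q_1,\dots,q_m,\,\underbrace{\ell,\dots,\ell}_{(y-m)^+}
 \qquad\text{and}\qquad
 \underbrace{0,\dots,0}_{(-x)^+},\,p_1,\dots,p_s,\,\underbrace{\ell,\dots,\ell}_{(m-y)^+}.
\]
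They have the same length, and $F_j$ is the difference between their numbers of entries at most $j$. Hence, if we match the two lists in order, $\cost(x,s)$ is the sum of the distances between matched entries. In the first two cases below we assume only that $p_i<\ell$ for all $i\in[s]$, and not that $3\mid s$.

\emph{Case 1: $0\le y\le m$ and $x\ge0$.} The zeros are matched with $p_1,\dots,p_x$. The entry $q_i$ is matched with $p_{x+i}$ for $i\le y$, and with $\ell$ for $i>y$. By~\eqref{eq:q} and~\eqref{eq:p},
\begin{align*}
 \cost(x,s)&\ge P(x)+\sum_{i\le y}(q_i-p_{x+i})+\sum_{i>y}(\ell-q_i)\\
 &=C+4y^2+2\chi(y)+2P(x)-P(x+y)\\
 &=C+2(x-y)(x-y+1)+2\chi(y)+2(x\bmod3)-(s\bmod3).
\end{align*}
This is always at least $C-2$, and it is at least $C$ if $3\mid s$. In the latter case, equality forces $y\in L$, $3\mid x$, and $x-y\in\{0,-1\}$. As $L$ consists of multiples of three, $x=y$. Conversely, if $x=y\in L$, then $p_s<8m<q_1$. The inequality above is then an equality, and the cost is $C$.

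\emph{Case 2: $0\le y\le m$ and $x<0$.} The entries $q_1,\dots,q_y$ are matched with zeros and with $p_1,\dots,p_s$, and the other entries with $\ell$. Since $y\ge s+1$,
\[
 \cost(x,s)\ge C+4y^2+2\chi(y)-P(s)\ge C+4(s+1)^2-2s(s+1)-2>C.
\]

\emph{Case 3: $y<0$.} Every $q_i$ is matched with $\ell$, so the cost is at least $C+2$.

\emph{Case 4: $y>m$.} If $x+m<0$, then every $q_i$ is matched with $0$, and the cost is at least $\sum_iq_i>C$. Otherwise, delete the last $y-m$ pairs. What remains are the lists for $\cost(x,x+m)$, which is at least $C-2$ by Cases~1 and~2. One deleted pair is $(\ell,p_s)$, and $p_s=4s-2\le\ell-3$. So $\cost(x,s)\ge C+1$.
\end{proof}

\begin{lemma}\label{lem:leafcorrect}
The instance of \textsc{Edge Labeling} has a solution if and only if $(H,S,b)$ is a yes-instance of $\psi$\Disc.
\end{lemma}

\begin{proof}
Suppose that the pendant path of each vertex-gadget is emptied into its hub. Suppose also that the gadget of each link $e$ takes $x_e$ tokens from its first hub and gives $m-x_e$ tokens to its last hub. The flow is then conserved at the hub of $v$ if and only if
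\[
 \sigma(v)+\sum_{e\text{ enters }v}(m-x_e)=\sum_{e\text{ leaves }v}x_e.
\]
By the definition of $\sigma(v)$, this is equation~\eqref{eq:sum}.

Given a solution of~\eqref{eq:sum}, choose $x=x_e$ and $s=2x_e$ in the gadget of each link $e$. These values of $s$ are admissible and define a set $T$ that satisfies $\psi$ by Lemma~\ref{lem:shape}. Send the net flows $F_j$ along the link-gadgets and empty the pendant paths. This is a flow from $S$ to $T$. The pendant path of $v$ contributes $\binom{\sigma(v)+1}{2}$ arcs, and each link-gadget contributes its price by Lemma~\ref{lem:cost}. The total is $b$.

Conversely, take a flow with at most $b$ arcs from $S$ to a set $T$ that satisfies $\psi$. By Lemma~\ref{lem:shape}, the set $T$ avoids the vertex-gadgets. So the pendant path of $v$ contains at least $\binom{\sigma(v)+1}{2}$ arcs. By Lemma~\ref{lem:cost}, the number of arcs in each link-gadget is at least its price. All these bounds must be tight. Hence each link-gadget has $x=y\in L$, and these values solve~\eqref{eq:sum}.
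\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:leaf}]
The reduction takes polynomial time and is correct by Lemma~\ref{lem:leafcorrect}. By Lemma~\ref{lem:params}, it turns the $\kappa\times\kappa$ grid into a planar graph of maximum degree at most seven with $\ml=\Oof(\kappa^2)$ and $\bw=\Oof(\kappa)$. This gives \Wone-hardness and the lower bound for bandwidth. It turns an instance with $\kappa$ binary constraints into a graph with $\ml=\Oof(\kappa)$, which gives the lower bound for maximum leaf number.
\end{proof}

\appendix
\section{Constructing the formulas}\label{app}

We write $\exists^{=i}$ for the first-order abbreviation ``there are exactly $i$''.

\subsection{Cliquewidth}

Name the five colors $\mathrm{Src}$, $\mathrm{On}$, $\mathrm{Off}$, $\mathrm{Cell}$, and $\mathrm{Cl}$. The formula $\phi(X)$ is the conjunction of
\begin{align*}
\mathrm{A1}&:=\forall x\,\bigl(\mathrm{Src}(x)\to\neg X(x)\bigr),\\
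\mathrm{A2}&:=\forall x\,\bigl(\mathrm{Cell}(x)\to\exists^{=1}y\,(E(x,y)\wedge X(y))\bigr),\\
\mathrm{A3}&:=\neg\exists x\,\exists y\,\bigl(\mathrm{On}(x)\wedge\mathrm{Off}(y)\wedge E(x,y)\wedge X(x)\wedge X(y)\bigr),\\
\mathrm{A4}&:=\forall x\,\bigl(\mathrm{Cl}(x)\to\exists y\,(E(x,y)\wedge\exists^{=2}z\,(E(y,z)\wedge X(z)))\bigr).
\end{align*}

\subsection{Maximum Leaf Number and Bandwidth}

Let $\mathrm{Deg}_i(x):=\exists^{=i}y\,E(x,y)$. Let $\mathrm{Path}$ state that its arguments are distinct and that consecutive ones are adjacent. For $\bar a=(a_1,\dots,a_{12})$ and $J=\{5,9,10\}$, put
\[
 \mathrm{Block}(\bar a):=\mathrm{Path}(\bar a)\wedge\bigwedge_{i=2}^{12}\mathrm{Deg}_2(a_i)\wedge\bigwedge_{i\in J}X(a_i)\wedge\bigwedge_{i\in[12]\setminus J}\neg X(a_i).
\]
The formula $\psi(X)$ is the conjunction of
\begin{align*}
\mathrm{B1}&:=\forall x\,\Bigl(X(x)\to\exists\bar a\,\bigl(\mathrm{Block}(\bar a)\wedge\textstyle\bigvee_{i\in J}x=a_i\bigr)\Bigr),\\
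\mathrm{B2}&:=\forall\bar a\,\Bigl(\mathrm{Block}(\bar a)\to\mathrm{Deg}_3(a_1)\vee\bigl(\mathrm{Deg}_2(a_1)\wedge\exists\bar a'\,(\mathrm{Block}(\bar a')\wedge\mathrm{Path}(\bar a',\bar a))\bigr)\Bigr).
\end{align*}

\end{document}
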